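# Exact dynamical phase diagram of a driven kinetically constrained model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kob–Andersen lattice gas in a field $E$ is a simple model of a glassy material under flow. Simulations by Turci and Pitard indicated a first-order transition in the large deviations of its activity at all fields, and in those of its current at large fields only. We prove that both transitions occur at every nonzero field and every density, in any dimension $d\ge2$ and for every ergodic choice of the constraint. The joint large deviation function of activity and current has a thermodynamic limit, which we determine up to explicit constant factors. The boundary of the inactive phase is found exactly. It is first order everywhere and does not depend on the density or the dimension. The active histories we use consist of exactly solvable channels between frozen walls. In two dimensions we also construct traps that make the flat part of the current's large deviation function exponentially close to zero in a finite system.

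## Introduction

Dense colloids, granular packings and supercooled liquids relax unevenly: at any instant some regions rearrange while others are stuck. Kinetically constrained models (KCMs) reproduce this by letting a particle move only when it has enough room [1,2]. In the thermodynamics of histories [3], the heterogeneity appears as a first-order transition between active and inactive trajectories. For reversible KCMs, Garrahan *et al.* [4] derived this transition by comparing the equilibrium state with a blocked configuration. Bodineau and Toninelli [5] established its finite-size scaling for the East and Fredrickson–Andersen models.

Less is known under driving. Sellitto [6] added a field to the two-dimensional Kob–Andersen (KA) model and found that, at high density, the current first grows and then decreases with the field. Turci and Pitard [7] computed the large deviation functions of this model numerically. They observed a singularity for the activity at all fields. For the current they observed one only at large fields, and associated it with the shear-thickening regime. Later work retains this picture [8,9]. Speck and Garrahan [10] obtained a transition in the entropy production, with a flat central branch, in a mean-field treatment of a driven spin model. They also gave numerical evidence for it in a triangular lattice gas.

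To our knowledge none of these transitions has been proved. The argument of [4] uses the stationary state, which is unknown for the driven KA model. We know of no proof even that its current stays positive as the system grows.

In this paper we avoid the stationary state altogether. We obtain matching upper and lower bounds on the joint large deviation function, and hence the complete boundary of the inactive phase. This confirms the findings of [7] for the activity and for large fields. It also corrects them at small fields, where the current is singular too. We first present the global results, and then the microscopic structures responsible for them.

## Ruelle's formalism

Let $K$ be the number of jumps up to time $t$. Let $Q$ be the number of jumps along the field minus the number against it. We bias both observables at once:
$$\lambda(u,s)=\lim_{t\to\infty}\frac1t\log\left\langle e^{-uK-sQ}\right\rangle .$$
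For a finite Markov chain whose initial law charges every configuration, $\lambda$ is the largest real eigenvalue of a matrix $W$ [3]. The entry $W(\eta,\eta')$ is the jump rate multiplied by $e^{-u-s\sigma}$, where $\sigma\in\{1,-1,0\}$ is the increment of $Q$. The diagonal entry is $-r(\eta)$, minus the escape rate.

We use some standard consequences of the Perron–Frobenius theorem. The function $\lambda$ is convex. It cannot increase when entries of $W$ are lowered (keeping the off-diagonal ones nonnegative), or when $W$ is restricted to a subset of configurations. Moreover $W(\eta,\eta)\le\lambda$ and $(e^{tW})(\eta,\eta)\le e^{t\lambda}$.

We also need a bound going back to Ostrowski [11]. For $0\le\theta<1$,
$$\lambda\le\max_\eta\sum_{\eta'}\big[(1-\theta)W(\eta,\eta')+\theta W(\eta',\eta)\big].\tag{1}$$
To prove it, take a right eigenvector $f\ge0$ and put $\gamma=1/\theta$. Then $\lambda\sum f^\gamma=\sum W(\eta,\eta')f(\eta)^{\gamma-1}f(\eta')$. Young's inequality bounds $f(\eta)^{\gamma-1}f(\eta')$ by $(1-\theta)f(\eta)^\gamma+\theta f(\eta')^\gamma$, with equality on the diagonal. This gives (1), and the case $\theta=0$ follows by continuity.

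## The model

We place $N=\lfloor\rho L^d\rfloor$ particles on the torus $\{0,\dots,L-1\}^d$, at most one per site, with $0<\rho<1$. Fix $2\le m\le d$. A jump to an empty neighbouring site is *legal* if the particle has at least $m$ empty neighbours both before and after the jump. The reverse of a legal jump is legal, and additional vacancies never make a jump illegal.

Legal jumps have rate $q=e^{-E}\le1$ in the direction $-e_1$, and rate $1$ in all other directions. The model of [6,7] is $d=m=2$. The original KA model [1] is $d=m=3$, $E=0$.

The dynamics is reducible, so we must specify the allowed configurations. Call *frame* the set of sites with some coordinate equal to $0$ or $L-1$. A configuration is *framed* if its frame is empty. We work on any set $\mathcal C$ of $N$-particle configurations that is closed under legal jumps and contains all framed ones, and write $\lambda_L$ for the eigenvalue on $\mathcal C$.

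The largest choice of $\mathcal C$ is the whole configuration space. The smallest is the *ergodic component*. Toninelli, Biroli and Fisher [12] proved that the framed configurations with $N$ particles all lie in one irreducible class, and that a random configuration of density $\rho$ is connected to a framed one with probability tending to one. On this component every initial law, including the stationary one, gives the same $\lambda_L$. Our results therefore do not rely on starting from permanently frozen configurations.

Replacing $s$ by $E-s$ transposes $W$. This gives the fluctuation symmetry [13]
$$\lambda_L(u,s)=\lambda_L(u,E-s).\tag{2}$$

The simulations use random sequential updates, whose biased one-step matrix is $1+W/(2dN)$. Their large deviation function per site and per sweep is $\rho\log(1+\psi/(2d\rho))$, with $\psi$ as defined below. It has the same zeros and singularities as $\psi$.

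## Large deviations computations

Write $[x]_+=\max(x,0)$ and define
$$h(s)=\max\left\{1,\frac{\cosh(s-E/2)}{\cosh(E/2)}\right\},\qquad g(u,s)=\big[e^{-u}h(s)-1\big]_+ .$$
Put $\rho_*=\min(\rho,1-\rho)$ and
$$\kappa=\frac16\min\left\{\frac{\rho}{p^{d-1}-\mu},\ \frac{1-\rho}{\mu}\right\},\qquad \mu=m-\frac43,$$
where $p=3$ if $m=2$ and $p=5$ if $m\ge3$. For $d=m=2$ this reads $\kappa=\min\{\rho/14,(1-\rho)/4\}$.

**Theorem 1.** *Let $2\le m\le d$, $0<\rho<1$ and $E\ge0$. For all real $u,s$, the limit $\psi(u,s)=\lim_{L\to\infty}L^{-d}\lambda_L(u,s)$ exists and does not depend on $\mathcal C$. It satisfies*
$$\kappa(1+q)\,g\ \le\ \psi\ \le\ \rho_*\Big\{(1+q)\,g+2(d-1)[e^{-u}-1]_+\Big\}.\tag{3}$$

The right-hand side is at most $2d\rho_*g$. Hence
$$\psi(u,s)=0\quad\text{if and only if}\quad u\ge\log h(s).\tag{4}$$
The lower bound shows that the biased activity $-\partial_u\psi$ jumps by at least $\kappa(1+q)$ across the line $u=\log h(s)$. The transition is thus first order along the whole line.

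**The activity.** The function $\psi_K(u)=\psi(u,0)$ vanishes for $u\ge0$. At every field, its slope has a discontinuity $\Delta_K$ at $u=0$ with
$$(1+q)\kappa\le\Delta_K\le(2d-1+q)\rho_* .$$

**The current.** The function $\psi_Q(s)=\psi(0,s)$ vanishes exactly on $[0,E]$. Outside this interval,
$$\kappa\ \le\ \frac{\psi_Q(s)}{(e^{-s}-1)(1-e^{s-E})}\ \le\ \rho_* .$$
For every $E>0$ it therefore has corners at $s=0$ and $s=E$, where the biased current jumps by an amount $\Delta_Q$ with
$$\kappa\,(1-e^{-E})\le\Delta_Q\le\rho_*\,(1-e^{-E}).$$
The simulations of [7] have $d=m=2$ and $\rho>7/9$. In this range
$$\tfrac14(1-\rho)(1-e^{-E})\ \le\ \Delta_Q\ \le\ (1-\rho)(1-e^{-E}).\tag{5}$$
There is no threshold field. The discontinuity is of order $E$ at small fields, which may be why it was not resolved numerically.

These jumps should not be identified with averages in the homogeneous fluid. For $d=m=2$ and $E=0$, the equilibrium activity per site is $4\rho(1-\rho)(1-\rho^3)^2$. It is of order $(1-\rho)^3$ near close packing, whereas $\Delta_K\ge(1-\rho)/2$ there.

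Our second result concerns finite systems.

**Theorem 2.** *Let $d=m=2$, and let $L$ be larger than a constant depending only on $\rho$. For every $\mathcal C$, every $E>0$ and all $s\in[0,E]$,*
$$-2e^{-E(L-6)/2}\ \le\ \lambda_L(0,s)\ \le\ 0 .\tag{6}$$

Here $\lambda_L$ is not divided by the volume. On the ergodic component, convexity then bounds the total biased current by $2e^{-E(L-6)/2}/s$ for $0<s\le E/2$.

The activity behaves differently. Every configuration of the ergodic component has $r\ge q$, so (1) with $\theta=0$ gives $\lambda_L(u,0)\le-q(1-e^{-u})$ for $u>0$. Suppressing the activity thus has a cost bounded away from zero, as in the one-dimensional models of [5]. Suppressing the current has an exponentially small cost.

**Proof of the upper bound in (3).** Let $n_+$, $n_-$ and $n_\perp$ count the legal jumps from $\eta$ that are along, against and perpendicular to the field. In each direction there are at most $n_*=\min(N,L^d-N)$ legal jumps. Set
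$$a=e^{-u-s},\qquad b=qe^{-u+s}.$$
The jumps into $\eta$ are the reverses of the jumps out of $\eta$. The sum in (1) therefore equals
$$\alpha n_++\beta n_-+(e^{-u}-1)n_\perp ,$$
where
$$\alpha=(1-\theta)a+\theta b-1,\qquad\beta=(1-\theta)b+\theta a-q .$$

Suppose first that $s\le0$. Then $\alpha+\beta=a+b-1-q=(1+q)(e^{-u}h(s)-1)$ for every $\theta$. We claim that $\theta$ can be chosen so that $\alpha\beta\ge0$. Since $b/q\le a$, the choice $\theta=0$ works unless $a>1$ and $b<q$. In that case $\theta=(q-b)/(a-b)$ lies in $(0,1)$ and gives $\beta=0$.

With this choice, $\alpha n_++\beta n_-\le n_*[\alpha+\beta]_+$, and so
$$\lambda_L\le n_*\big\{(1+q)g+2(d-1)[e^{-u}-1]_+\big\}.$$
The case $s\ge E$ follows from (2). For $0\le s\le E$, convexity and (2) give $\lambda_L(u,s)\le\lambda_L(u,0)$, while $g(u,s)=g(u,0)$. Dividing by $L^d$ gives the bound. ∎

## Microscopic analysis

Three constructions complete the proofs. Flowing channels give the lower bound in (3), a trap gives Theorem 2, and a tiling gives the existence of the limit. Distances are graph distances. Constants $C$ may depend on $d,m,\rho,E,u,s$, but not on lengths or times.

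### Flowing channels

The constraint allows permanently frozen walls [12]. We shape such walls so that the dynamics between them is solvable.

Consider the lines $\mathbb Z\times(p\mathbb Z)^{d-1}$, which we call *axes*. Next to each axis site $x$ we keep $m-2$ *side vacancies*:

- for $m=2$ there are none;
- for $m=3$ there is one, at $x+f(x_1)$, where $f$ runs periodically through $e_2,e_3,-e_2$;
- for $m\ge4$ they are at $x+e_2,\dots,x+e_{m-1}$.

Every other site off the axes holds a *wall particle*. The sets formed by an axis and its side vacancies are at mutual distance at least $3$, so a wall particle touches at most one of them.

*Wall particles cannot move.* For $m=2$, a wall particle has at most one neighbour outside the wall. For $m\ge3$ it has at most two, as follows.

- If it is adjacent to the axis, it touches one axis site. For $m\ge4$ it touches no side vacancy. For $m=3$ it touches at most one, because $f(x_1-1)\ne f(x_1+1)$.
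- If it is at distance $2$ from the axis, it touches at most two side vacancies.

*Axis particles cannot leave the axis.* On a side vacancy, a particle would have one empty neighbour if $m=3$, and three if $m\ge4$. Both numbers are less than $m$.

A particle on an axis has exactly $m-2$ empty neighbours off the axis. The legal jumps are therefore exactly
$$0100\ \longleftrightarrow\ 0010\tag{7}$$
along the axes. This is the exclusion process of rods of length two, whose stationary measure on a ring is known to be uniform [14]. We recall why below.

We fill one third of the sites of each axis. Per axis site, the pattern then contains $\mu$ vacancies and $p^{d-1}-\mu$ particles. By the definition of $\kappa$, there are enough particles and enough vacancies for $6\kappa$ axis sites per site of the torus.

To fit the pattern into $\mathcal C$, we proceed as follows.

1. Place the walls in the slab $0\le x_d<6\kappa p^{d-1}L-C_0$, and then empty the frame.
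2. Keep the axes at distance at least $3$ from the faces of the slab and from the frame hyperplanes parallel to them. These are $6\kappa L^{d-1}+O(L^{d-2})$ rings of length $L$.
3. Put $n=\lfloor L/3\rfloor$ particles on each of these rings, no two of them adjacent.
4. Stack the remaining particles layer by layer, outside the slab and off the frame.

Increasing $C_0$ frees both particles and vacancies in numbers proportional to $C_0L^{d-1}$. For a large constant $C_0$, step 4 is therefore possible.

Let $S$ be the set of configurations obtained from all choices in step 3. The jumps (7) remain legal where a ring crosses the frame. They connect each element of $S$ to a framed configuration, so $S\subset\mathcal C$. Any other legal jump occurs within distance $3$ of the frame, a face of the slab, or the incomplete layer. There are at most $CL^{d-1}$ such jumps.

Let $G(\eta)$ count the gaps of at least two sites between consecutive particles on the rings. Each such gap allows exactly one forward jump and one backward jump of type (7). On $S$ we therefore have, entry by entry,
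$$W\ \ge\ \mathcal L+(a+b-1-q)\,G-CL^{d-1}.$$
Here $\mathcal L$ is the Markov generator of the jumps (7), with forward rate $a$ and backward rate $b$.

Forward and backward jumps are equally numerous, so the columns of $\mathcal L$ sum to zero, as do its rows. The uniform measure on $S$ is thus stationary for $\mathcal L$. The Feynman–Kac formula and Jensen's inequality give
$$\lambda_L\ge(a+b-1-q)\langle G\rangle-CL^{d-1},$$
where the average is uniform on $S$.

The gaps on a ring form a uniformly distributed composition of $L-n$ into $n$ positive parts. A given part equals $1$ with probability $(n-1)/(L-n-1)$. Each ring therefore contributes
$$\frac{n(L-2n)}{L-n-1}=\frac L6+O(1)$$
to $\langle G\rangle$. Hence $\langle G\rangle=\kappa L^d+O(L^{d-1})$, and
$$\lambda_L\ge\kappa L^d\big\{e^{-u}(e^{-s}+qe^{s})-1-q\big\}-CL^{d-1}.\tag{8}$$

We can also permute the coordinates so that the channels are perpendicular to the field. Both rates are then $1$ and both biased rates are $e^{-u}$, which gives
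$$\lambda_L\ge2\kappa L^d(e^{-u}-1)-CL^{d-1}.\tag{9}$$

Finally, as in [4], a single blocked configuration gives a third bound. Stacking all particles layer by layer off the frame yields $r\le CL^{d-1}$, so
$$\lambda_L\ge-CL^{d-1}.\tag{10}$$

Note that $(e^{-s}+qe^s)/(1+q)=\cosh(s-E/2)/\cosh(E/2)$. We use (8) for $s\notin[0,E]$, (9) for $s\in[0,E]$, and (10) where $g=0$. In all cases
$$\lambda_L\ge\kappa(1+q)\,g\,L^d-CL^{d-1},$$
which is the lower bound in (3). ∎

### Traps

We now prove Theorem 2. The upper bound follows from convexity and $\lambda_L(0,0)=\lambda_L(0,E)=0$. By (2), the minimum over $s$ is attained at $E/2$, so it suffices to bound $\lambda_L(0,E/2)$ from below.

*Construction.* Define a dead-end channel, a cavity and two isolated sites:
$$H=\{0,\dots,L-4\}\times\{0\},\qquad D=\{0,\dots,L-4\}\times\{3,\dots,L-3\},$$
$$v=(L-3,1),\qquad v'=(L-2,L-2).$$
The sites $v$ and $v'$ are empty. All other sites outside $H\cup D$ hold wall particles.

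Put $n=\lfloor(L-5)/2\rfloor$ particles in $H$, at abscissae $1,3,\dots,2n-1$. The remaining particles fill the interior of $D$ row by row from the bottom, leaving the boundary of $D$ empty. Call this configuration $\eta^*$. Let $\mathcal A$ be the set of configurations reachable from $\eta^*$ by jumps inside $H$ and jumps inside $D$.

These two kinds of jumps do not influence each other, so $\mathcal A$ is a product set. In $H$ the jumps are those of (7). They produce exactly the placements $1\le x_1<\dots<x_n\le L-5$ with no two particles adjacent.

*Exits.* The four sets $H,D,\{v\},\{v'\}$ are at mutual distance at least $3$, with one exception: $v$ is at distance $2$ from the end $z=(L-4,0)$ of $H$. Hence the only wall particles with two empty neighbours are those at $(L-4,1)$ and $(L-3,0)$.

Neither of them can jump to $v$. They can jump to $z$ exactly when $(L-5,0)$ is empty, that is, when $x_n\le L-6$. We then say that the trap is *open*. The exit rate from $\mathcal A$ is $1+q$ when the trap is open, and zero otherwise.

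*The trap lies in $\mathcal C$.* It suffices to connect $\eta^*$ to a framed configuration. A particle with two empty neighbours can be walked along any self-avoiding path of empty sites, provided the last site has a further empty neighbour. Indeed, at each intermediate site both the previous and the next site are empty.

The empty upper part of $D$ has an area of order $L^2$. We can park $O(L)$ particles deep inside it, on sites with both coordinates even, without disconnecting its empty sites.

The trap is open in $\eta^*$, so we first move the particle at $(L-4,1)$ to $z$. We then remove to the parking sites, in this order, the particles at

1. $(x,2)$, for $x=L-4,\dots,0$;
2. $(L-3,y)$, for $y=2,\dots,L-3$;
3. $(x,1)$, for $x=L-5,\dots,0$;
4. the occupied sites of $H$, and then $(L-3,0)$;
5. $(x,L-2)$, for $x=L-3,\dots,0$;
6. $(L-2,y)$, for $y=L-3,\dots,0$;
7. $(x,L-1)$, for $x=0,\dots,L-2$, and then the whole column $L-1$.

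When its turn comes, each of these particles has two empty neighbours, and one of them is joined to the boundary of $D$ by empty sites. The vacancies $v$ and $v'$ start steps 2 and 5. The final configuration is framed, so $\mathcal A\subset\mathcal C$.

*Cost of an exit.* No jump inside $\mathcal A$ winds around the torus. These jumps therefore satisfy detailed balance with respect to $\pi(\eta)=e^{EX(\eta)}$, where $X$ is the sum of the abscissae of the particles.

At $u=0$ and $s=E/2$, the matrix $W$ is symmetric. Take $f=\sqrt\pi$ on $\mathcal A$ and $f=0$ elsewhere. By detailed balance, $(Wf)(\eta)$ equals $-f(\eta)$ times the exit rate for $\eta\in\mathcal A$. The Rayleigh quotient then gives
$$\lambda_L(0,E/2)\ge-(1+q)\,\frac{\pi(\text{open})}{\pi(\mathcal A)} .$$

Shifting all particles of $H$ by one site along the field maps the open configurations injectively into $\mathcal A$. It multiplies their weights by $e^{En}$. The ratio above is therefore at most $e^{-En}$, and $n\ge(L-6)/2$. This proves (6). ∎

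### Tiling and the thermodynamic limit

It remains to prove that $\psi$ exists. The system cannot simply be cut into independent boxes, since a closed box carries no current. We instead make all boxes exchange particles on a common schedule.

Let $\bar\lambda_\ell$ be the eigenvalue on the whole configuration space of the torus of side $\ell$. We show that, for large $\ell$, all $L\ge(\ell+3)^2$ and every $\mathcal C$,
$$L^{-d}\lambda_L\ \ge\ \ell^{-d}\bar\lambda_\ell-C\,\frac{\log\ell}{\ell}.\tag{11}$$
Since $\lambda_L\le\bar\lambda_L$, taking the lower limit in $L$ and then the upper limit in $\ell$ proves that the limit exists and does not depend on $\mathcal C$. Throughout we use $|\lambda_L|\le CL^d$, which follows from (1) and the bound $\lambda\ge W(\eta,\eta)$.

*Choice of a schedule.* On the small torus, choose $\eta$ such that
$$Z_T=(e^{TW})(\eta,\eta)=e^{T\bar\lambda_\ell+o(T)}.$$
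This is the total weight of the histories from $\eta$ to $\eta$. Those with more than $C_1\ell^dT$ jumps weigh at most $\exp\{T(\bar\lambda_\ell(u-1,s)-C_1\ell^d)\}$. For large $C_1$ and $T$, this is less than $Z_T/2$.

For each $y$ modulo $\ell$, cutting all bonds between $x_i=y-1$ and $x_i=y$, for $i=1,\dots,d$, opens the torus into a box. These $\ell$ cuts partition the bonds. Hence, for some cut, the histories that cross it at most $C_1\ell^{d-1}T$ times weigh at least $Z_T/(2\ell)$.

Write $W=B+\sum_cw_cJ_c$. Here $c$ runs over the $2d\ell^{d-1}$ directed bonds of this cut and $w_c$ is the biased rate. The $0$–$1$ matrix $J_c$ performs the jump $c$ when it is legal. Expanding $e^{TW}$ in the $J_c$ produces the terms
$$F=\big(e^{\tau_0B}J_{c_1}e^{\tau_1B}\cdots J_{c_j}e^{\tau_jB}\big)(\eta,\eta),\qquad\tau_0+\dots+\tau_j=T .$$
The rates, the sums over bonds and the integrals over times contribute at most $\sum_j(C\ell^{d-1}T)^j/j!$. So for large $T$ there is one choice of bonds and times with
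$$j\le C_1\ell^{d-1}T,\qquad\log F\ge T\bar\lambda_\ell-C\ell^{d-1}T .\tag{12}$$

*Initial configuration.* Divide each coordinate of the large torus into $k=\lfloor L/(\ell+3)\rfloor$ intervals of length $\ell$, separated by gaps of length $3$ or $4$. Let one gap contain $L-1$ and $0$. This defines $M=k^d$ boxes, and we leave all sites outside them empty.

Declare $P=\lceil C_2M/\ell\rceil$ of the boxes *passive*, no two of them neighbours. Put a copy of $\eta$ in each of the other, *active*, boxes. The number of particles still to be placed lies between $0$ and $CM\ell^{d-1}+P\rho\ell^d$.

Since $\rho<1$, this number is at most $P(\ell-4)^d$ when $C_2$ and $\ell$ are large. These particles therefore fit into the passive boxes, leaving the two outer layers of each box empty. The resulting configuration $\zeta$ is framed.

*Histories.* We alternate free periods of durations $\tau_0,\dots,\tau_j$ with $j$ windows of duration $\delta=\ell^{-d}$.

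During a free period, the active boxes independently perform the jumps contained in $B$, and nothing else moves. These jumps are legal because the gaps are empty. The escape rate exceeds the sum of the small-torus escape rates of the active boxes by at most $CM\ell^{d-1}+2d\ell^dP\le CM\ell^{d-1}$.

Consider the window for a crossing $c=(x\to x')$, where $x$ and $x'$ lie on opposite faces of the box. Each active box sends the particle at its copy of $x$ straight across the gap, to the copy of $x'$ in the next box. If that box is passive, the particle goes round its outer layer to the copy of $x$, and then on to the following box. Nothing else moves.

Each active box loses a particle at $x$ and gains one at $x'$, so it undergoes $J_c$. The first and last jumps of each run are legal whenever $c$ is legal on the small torus, because the sites outside the boxes are empty. At intermediate sites the particle has at least $2d-1\ge m$ empty neighbours. Different runs never come next to each other, so their jumps may be interleaved in any order.

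A run has at most $5$ jumps, except for $P$ runs that have at most $C\ell$. A window thus contains at most $CM$ jumps. A run of $i\le C\ell$ jumps has weight at least $(\delta/C)^i/i!\ge\ell^{-Ci}$. The escape rate contributes a factor of at least $e^{-2dL^d\delta}\ge e^{-CM}$. Each window therefore has weight at least $e^{-CM\log\ell}$.

Summing over these histories, we obtain
$$e^{(T+j\delta)\lambda_L}\ \ge\ \big(e^{(T+j\delta)W}\big)(\zeta,\zeta)\ \ge\ F^{M-P}\exp\big\{-CM\ell^{d-1}T-CMj\log\ell\big\}.$$
We now take logarithms and insert (12). Since $j\delta\le C_1T/\ell$ and $(M-P)\ell^d=L^d(1-O(1/\ell))$, division by $TL^d$ gives (11). This completes the proof of Theorem 1. ∎

## Conclusion

The inactive phase of the driven KA model is exactly the region (4), for every density, every dimension $d\ge2$ and every ergodic constraint. Its boundary is a line of first-order transitions. In particular, the current has a singular large deviation function at arbitrarily small fields and at all densities. The singularity is therefore not a signature of shear thickening.

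The constraint acts in two ways. It allows blocked histories at sub-extensive cost. It also allows walls that confine the flow to channels, where a current of order $\min(\rho,1-\rho)(1-e^{-E})$ per site persists at sub-extensive cost.

Two questions remain open. We have determined the jumps $\Delta_K$ and $\Delta_Q$ only up to constant factors, a factor of four in (5). We have also not determined the unbiased stationary current, which convexity bounds only from above, by $\Delta_Q$, in the limit of large systems. A proof of its decrease at large fields will require other methods.
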